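# A proof of Johnson's conjecture on simultaneous cores and rational q-Catalan numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For coprime $a$ and $b$, the $(a,b)$-core partitions correspond to the points of the root lattice of type $A_{a-1}$ in the $b$-fold dilation of a simplex. Johnson conjectured in 2015 that a single periodic statistic on this lattice, independent of $b$, produces all the rational $q$-Catalan numbers $\mathrm{Cat}(a,b)_q$. Armstrong conjectured that $\mathrm{Cat}(a,b)_q$ increases coefficientwise with $b$, and that his finer "$q$-Catalan germs" have nonnegative coefficients. These statements were known for $a\le 20$, by computer. We prove all three for every $a$. The main step is to show that certain asymmetric generating functions of words are unimodal outside a short window. We do this by realising each as the Hilbert series of the image of a map between two $\mathfrak{sl}_2$-modules with nearby centres.

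## 1. Introduction

### 1.1 Background

An $(a,b)$-core is a partition with no hook of length $a$ or $b$. For coprime $a,b$ there are $\frac1{a+b}\binom{a+b}{a}$ of them [And]. Johnson [Joh] identified them with the lattice points of a simplex, and Fayers [Fay] related the reflections in the walls of this simplex to his level $b$ action of the affine symmetric group on $a$-cores. The basic questions about the sizes of these partitions are now settled. Johnson proved Armstrong's conjecture on the average size, Wang [Wan] proved Fayers' weighted version, and Even-Zohar [EZ] found the limit law.

Johnson also proposed that the lattice should explain the $q$-analogue of the count,
$$
\mathrm{Cat}(a,b)_q=\frac1{[a+b]_q}\begin{bmatrix}a+b\\ a\end{bmatrix}_q=\frac1{[a]_q}\begin{bmatrix}a-1+b\\ a-1\end{bmatrix}_q,\qquad [m]_q=\frac{1-q^m}{1-q}.
$$
This paper proves his conjecture to that effect.

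We use the coordinates of Armstrong [Arm]. Throughout, $a\ge2$ is fixed, $n=a-1$, and $\mathbb N=\{0,1,2,\dots\}$. For $x\in\mathbb Z^n$ put
$$
|x|=x_1+\dots+x_n,\qquad T(x)=x_1+2x_2+\dots+nx_n .
$$
Define the *root lattice*, the *simplex* and the *box* by
$$
R=\{x\in\mathbb Z^n: a\mid T(x)\},\qquad \Delta_b=\{x\in\mathbb N^n:|x|\le b\},\qquad B=\{0,\dots,a-1\}^n .
$$
For $b$ coprime to $a$, the $(a,b)$-cores are in bijection with $R\cap\Delta_b$ (see §6.3). For a finite set $S\subset\mathbb Z^n$ write $\mathrm{gf}(S)=\sum_{x\in S}q^{T(x)}$. Reading $x_i$ as the number of parts equal to $i$ in a partition gives
$$
G_b(q):=\mathrm{gf}(\Delta_b)=\begin{bmatrix}n+b\\ n\end{bmatrix}_q\quad(b\ge0),\qquad G_b=0\quad(b<0).
$$
Thus $\mathrm{Cat}(a,b)_q=G_b(q)/[a]_q$. Finally, for integers $u<v$ define the *slab*
$$
B(u,v]=\{x\in B: u<|x|\le v\}.
$$
When $u<v$ are consecutive among the integers coprime to $a$, Armstrong calls $\mathrm{gf}(B(u,v])/[a]_q$ a *$q$-Catalan germ*.

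### 1.2 Results

**Theorem A** (Armstrong's germ conjecture [Arm, §8]). *If $u<v$ are both coprime to $a$, then*
$$
\frac{\mathrm{gf}(B(u,v])}{[a]_q}\in\mathbb N[q].
$$

**Theorem B** (Johnson's conjecture). *For every $a\ge2$ there is a function $J:R\to\mathbb Z$ with the following properties.*

1. *$J(x+ay)=J(x)+aT(y)$ for all $x\in R$ and $y\in\mathbb Z^n$.*
2. *$T(x)-a<J(x)\le T(x)$ for all $x\in R$.*
3. *For every $b\ge1$ coprime to $a$,*
$$
\mathrm{Cat}(a,b)_q=\sum_{x\in R\cap\Delta_b}q^{J(x)}.
$$

*Moreover, summing over the $a^{a-2}$ points of $R\cap B$, which represent the cosets of $a\mathbb Z^n$ in $R$, we have*
$$
\sum_{x\in R\cap B}q^{J(x)}=\prod_{i=2}^{a-1}[a]_{q^i},\qquad
\mathrm{Cat}(a,b)_q=\sum_{x\in R\cap B}q^{J(x)}\,G_{\lfloor (b-|x|)/a\rfloor}(q^a). \tag{1}
$$

The coset form (1) is Johnson's conjecture [Joh, Conjecture 4.6]. A function with properties 1 and 3 is what Armstrong calls a *Johnson statistic*, and he conjectured that one exists for every $a$.

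**Theorem C** (Armstrong's monotonicity conjecture [Arm, Conjecture 1.1]). *If $1\le b<c$ are both coprime to $a$, then*
$$
\mathrm{Cat}(a,c)_q-\mathrm{Cat}(a,b)_q\in\mathbb N[q].
$$
*More generally, if $1\le b<c$ and $\gcd(a,b)=\gcd(a,c)=d$, then*
$$
\frac{[d]_q}{[a+c]_q}\begin{bmatrix}a+c\\ a\end{bmatrix}_q-\frac{[d]_q}{[a+b]_q}\begin{bmatrix}a+b\\ a\end{bmatrix}_q\in\mathbb N[q].
$$

All three follow from Theorem 2.1, which splits each germ into pieces and shows that each piece is already nonnegative.

### 1.3 Previous results

Haiman [Hai] proved that $\mathrm{Cat}(a,b)_q\in\mathbb N[q]$. Andrews [Andr] and Reiner, Stanton and White [RSW] derived this from the unimodality of Gaussian polynomials. Brunetti and Del Lungo [BD] proved that each of the two terms in the last display is nonnegative.

Mellit's rational shuffle theorem [Mel] gives a statistic on $(a,b)$-cores with generating function $\mathrm{Cat}(a,b)_q$, as conjectured in [AHJ]. That statistic depends on $b$, and Armstrong points out that it does not yield monotonicity.

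Johnson worked out his conjecture for small $a$. The best previous result I know of is Armstrong's computer verification [Arm] of germ positivity, the existence of Johnson statistics and coprime monotonicity for $a\le20$.

### 1.4 Method

The classical argument says that a symmetric unimodal polynomial divisible by $[a]_q$ has a nonnegative quotient. It does not apply here, because slab polynomials are in general not symmetric. We proceed in three steps.

* We encode points of the box as words and split each slab according to the ascent set of the word. Each piece is still divisible by $[a]_q$ (§§2–3).
* We observe that the quotient is nonnegative provided the coefficients increase up to some point and decrease from a point at most $a$ further on (§4).
* We show that each piece has this property, with a window shorter than $a/2$ (§5).

The only external result used in the proofs of Theorems A–C is the structure of finite-dimensional representations of $\mathfrak{sl}_2$.

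## 2. From the box to words

A *word* is a sequence $w=(w_1,\dots,w_n)$ with letters in $\{0,\dots,a-1\}$. Put $|w|=\sum_i w_i$ and
$$
\mathrm{Asc}(w)=\{i\in\{1,\dots,n-1\}:w_i<w_{i+1}\}.
$$
For $D\subseteq\{1,\dots,n-1\}$ and $-1\le u<v\le a-1$, define
$$
P_D^{u,v}(q)=\sum_{\substack{\mathrm{Asc}(w)=D\\ u<w_1\le v}}q^{|w|}.
$$

Fix a positive divisor $d$ of $a$, and call an integer $r$ *admissible* if $\gcd(r,a)$ divides $d$. The main case is $d=1$, where admissible means coprime to $a$. Admissibility depends only on $r$ modulo $a$, and every $r\equiv-1\pmod a$ is admissible.

**Theorem 2.1.** *Let $-1\le u<v\le a-1$, with $u$ and $v$ admissible. Then for every $D\subseteq\{1,\dots,n-1\}$,*
$$
\frac{[d]_q}{[a]_q}\,P_D^{u,v}(q)\in\mathbb N[q].
$$

The proof occupies §§3–5. We first deduce the statement about slabs, using a discrete form of Stanley's map on the hypercube [Sta].

**Corollary 2.2.** *For all admissible integers $u<v$, we have $\frac{[d]_q}{[a]_q}\,\mathrm{gf}(B(u,v])\in\mathbb N[q]$.*

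*Proof.* For $x\in B$, let $w_i\in\{0,\dots,a-1\}$ be the residue of $x_i+x_{i+1}+\dots+x_n$ modulo $a$. This is a bijection from $B$ to the set of words. With $w_{n+1}=0$, its inverse is
$$
x_i=\begin{cases}w_i-w_{i+1}+a&\text{if } i\in\mathrm{Asc}(w),\\ w_i-w_{i+1}&\text{otherwise.}\end{cases}
$$
Summing these equations with weights $1$ and with weights $i$ gives
$$
|x|=w_1+a\cdot\#\mathrm{Asc}(w),\qquad T(x)=|w|+a\sum_{i\in\mathrm{Asc}(w)}i .
$$
Hence, for $m\in\mathbb Z$ and $-1\le u'<v'\le a-1$,
$$
\mathrm{gf}\big(B(ma+u',\,ma+v']\big)=\sum_{\#D=m}q^{\,a\sum_{i\in D}i}\;P_D^{u',v'}(q). \tag{2}
$$
Cut the interval $(u,v]$ at the integers congruent to $-1$ modulo $a$. This writes $B(u,v]$ as a disjoint union of slabs of the form (2), with $u'$ and $v'$ admissible. Now apply Theorem 2.1. ∎

Theorem A is the case $d=1$ of this corollary.

## 3. Divisibility

**Lemma 3.1.** *Under the hypotheses of Theorem 2.1, $\frac{[d]_q}{[a]_q}P_D^{u,v}\in\mathbb Z[q]$.*

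*Proof.* The polynomial $[a]_q/[d]_q\in\mathbb Z[q]$ is monic with simple roots. Let $\zeta$ be one of them. Its order $\delta$ divides $a$ but not $d$, so $\delta$ divides no admissible integer. We must show that $P_D^{u,v}(\zeta)=0$.

The polynomial $P_D^{u,v}$ is the difference of the sums over $w_1\le v$ and over $w_1\le u$, and the sum over $w_1\le-1$ is empty. By inclusion–exclusion on ascent sets, it therefore suffices to show that
$$
\sum_{\substack{\mathrm{Asc}(w)\subseteq C\\ w_1\le r}}\zeta^{|w|}=0
$$
for every $C\subseteq\{1,\dots,n-1\}$ and every admissible $r\in\{0,\dots,a-1\}$.

Cutting after each element of $C$ divides the $n$ positions into blocks of lengths $k_1,\dots,k_p$. The condition $\mathrm{Asc}(w)\subseteq C$ says that $w$ is weakly decreasing on each block. So the sum is the value at $q=\zeta$ of
$$
\begin{bmatrix}k_1+r\\ k_1\end{bmatrix}_q\ \prod_{i=2}^p\begin{bmatrix}k_i+a-1\\ k_i\end{bmatrix}_q .
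$$

The multiplicity of $\zeta$ as a root of $\left[{k+s\atop k}\right]_q$ is $\lfloor (k+s)/\delta\rfloor-\lfloor k/\delta\rfloor-\lfloor s/\delta\rfloor$. This equals $1$ whenever one of $k,s$ is congruent to $-1$ modulo $\delta$ and the other is not divisible by $\delta$.

If $\delta\nmid k_i$ for some $i\ge2$, then the $i$th factor vanishes, because $a-1\equiv-1\pmod\delta$. Otherwise $k_1\equiv n\equiv-1\pmod\delta$, and the first factor vanishes, because $\delta\nmid r$. ∎

## 4. Unimodality outside a window

Let $P=\sum_Np_Nq^N$ be a real polynomial, with $p_N=0$ for $N<0$, and let $L\ge0$. We say that $P$ is *unimodal outside a window of length $L$* if there is a real number $t$ such that
$$
p_N\ge p_{N-1}\quad\text{for all }N\le t,\qquad p_N\le p_{N-1}\quad\text{for all }N\ge t+L .
$$
No symmetry is assumed. The property for $L$ implies the property for every larger length.

The next lemma extends the argument of [Andr] and [RSW] for symmetric unimodal polynomials. Mirzavaziri and Yaqubi [MY] also relax the unimodality hypothesis in that argument, for another problem.

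**Lemma 4.1.** *Suppose that $P$ is unimodal outside a window of length $a-d+1$, and that $Q=\frac{[d]_q}{[a]_q}P$ is a polynomial. Then $Q$ has nonnegative coefficients.*

*Proof.* Write $Q=\sum_N Q_Nq^N$. From $(1-q^a)Q=(1-q^d)P$ we get $Q_N-Q_{N-a}=p_N-p_{N-d}$. Since only finitely many $Q_N$ are nonzero, we may telescope in either direction:
$$
Q_N=\sum_{j\ge0}\big(p_{N-ja}-p_{N-ja-d}\big)=\sum_{j\ge1}\big(p_{N+ja-d}-p_{N+ja}\big).
$$
If $N\le t$, every term of the first sum is nonnegative. If $N>t$, every term of the second sum is a sum of differences $p_{K-1}-p_K$ with $K\ge N+a-d+1>t+(a-d+1)$, and these are nonnegative. ∎

We now describe a source of such polynomials. A *module* will mean a finite-dimensional graded complex vector space $M=\bigoplus_N M_N$ with a linear operator $E$ of degree $-1$. Maps of modules preserve degree and commute with $E$. On a tensor product, degrees add and $E$ acts as $E\otimes1+1\otimes E$.

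For $0\le i\le j$, the *string* $I[i,j]$ is the module with basis $z_i,\dots,z_j$, where $\deg z_h=h$, $Ez_h=z_{h-1}$ for $h>i$, and $Ez_i=0$. Its *centre* is $(i+j)/2$. The centre of a tensor product of strings is the sum of the centres of its factors.

**Lemma 4.2.** *Let $A$ and $A'$ be tensor products of strings, with centres $\gamma\le\gamma'$. Let $M$ be the image of a map of modules $A\to A'$. Then $\sum_N(\dim M_N)q^N$ is unimodal outside a window of length $\gamma'-\gamma$.*

*Proof.* The operators
$$
Hz_h=(i+j-2h)z_h,\qquad Fz_h=(h-i+1)(j-h)z_{h+1}
$$
extend $E$ to an action of $\mathfrak{sl}_2$ on $I[i,j]$. Hence $A$ is a representation of $\mathfrak{sl}_2$ in which $A_N$ is the weight space of weight $2(\gamma-N)$, and similarly for $A'$.

In any finite-dimensional representation of $\mathfrak{sl}_2$, the map $E$ from weight $\mu$ to weight $\mu+2$ is surjective for $\mu\ge-1$ and injective for $\mu\le-1$. (This is the fact behind the unimodality of Gaussian polynomials; see [Pro].) So $E:A_N\to A_{N-1}$ is surjective for $N\le\gamma+\frac12$, and $E:A'_N\to A'_{N-1}$ is injective for $N\ge\gamma'+\frac12$.

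Surjectivity passes to the quotient $M$ of $A$, and injectivity passes to the submodule $M$ of $A'$. Take $t=\gamma+\frac12$. ∎

The map $A\to A'$ is required to commute only with $E$. This is what allows the two centres to differ and the Hilbert series of $M$ to be asymmetric.

## 5. Words with a given ascent set

The following theorem is the main step. It needs no arithmetic hypothesis, and its proof does not use the relation $n=a-1$.

**Theorem 5.1.** *For every $D\subseteq\{1,\dots,n-1\}$ and all $-1\le u<v\le a-1$, the polynomial $P_D^{u,v}$ is unimodal outside a window of length $(a+u-v)/2$.*

Fix $D,u,v$. We first construct a module with Hilbert series $P_D^{u,v}$. We then place it between two tensor products of strings.

### 5.1 The module

Let $V=I[0,a-1]$. Let $V_r=I[0,r]\subseteq V$, with $V_{-1}=0$. These are submodules, and
$$
V_v/V_u\cong I[u+1,v],\qquad V/V_u\cong I[u+1,a-1].
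$$
The tensors $z_w=z_{w_1}\otimes\dots\otimes z_{w_n}$, indexed by words, form a basis of $V^{\otimes n}$, with $\deg z_w=|w|$. The symmetric group acts by permuting positions, and each permutation is a map of modules.

Divide the positions $1,\dots,n$ into intervals in two ways:

* the *rows* are obtained by cutting between $i$ and $i+1$ for each $i\in D$;
* the *columns* are obtained by cutting between $i$ and $i+1$ for each $i\notin D$.

Call a word *row-sorted* if it is weakly decreasing on each row, and *column-strict* if it is strictly increasing on each column. The set $W$ of words with ascent set exactly $D$ consists of the words that are both row-sorted and column-strict.

Let $\mathcal R$ be the group of permutations preserving each row, and $\mathcal C$ the group preserving each column. Put
$$
\sigma=\sum_{\pi\in\mathcal R}\pi,\qquad \alpha=\sum_{\pi\in\mathcal C}\mathrm{sgn}(\pi)\,\pi,\qquad Y=\alpha\sigma .
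$$
Thus $Y$ is the Young symmetriser of a border strip. The next lemma is a case of the standard basis theorem for skew Schur functors (compare [ABW]). We prove it because we need to control the first letter. Words are compared lexicographically.

**Lemma 5.2.**

(a) *If $w$ is row-sorted, then $Yz_w$ lies in the span of the $Yz_y$ with $y\in W$ and $y\le w$.*

(b) *If $y\in W$, then $z_y$ has nonzero coefficient in $Yz_y$, and every other column-strict word occurring in $Yz_y$ is smaller than $y$.*

*Proof.* (a) We use induction on $w$. If $w\in W$ there is nothing to prove. Otherwise $w_j\ge w_{j+1}$ for some $j\in D$. Let $K$ be the union of the two rows containing $j$ and $j+1$. Then $K$ is an interval on which $w$ is weakly decreasing.

Let $\mathcal G\supseteq\mathcal R$ be the group of permutations preserving $K$ and each of the other rows, and put $\tau=\sum_{g\in\mathcal G}g$. The transposition $s=(j\ \ j+1)$ lies in both $\mathcal G$ and $\mathcal C$. Therefore $\alpha\tau=\alpha s\tau=-\alpha\tau$, so $\alpha\tau=0$. Since $\sigma\tau=(\#\mathcal R)\,\tau$, we get $Y\tau=0$, and hence
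$$
\sum_{g\in\mathcal G}Yz_{gw}=0 .
$$

Rearranging letters within rows does not change the image under $Y$, so we may replace each $gw$ by its row-sorted form. That form lies in the $\mathcal G$-orbit of $w$, and $w$ is the largest word in this orbit. The equation therefore says that a positive multiple of $Yz_w$, plus a sum of terms $Yz_{w'}$ with $w'$ row-sorted and $w'<w$, is zero. The induction hypothesis finishes the proof.

(b) The vector $\sigma z_y$ is a positive multiple of $z_y$ plus a sum of terms $z_w$ with $w<y$. For any word $w$, the vector $\alpha z_w$ is zero if some column of $w$ has a repeated letter. Otherwise it contains exactly one column-strict word. That word is obtained by sorting each column of $w$ into increasing order, so it is at most $w$. For $w=y$ it is $y$ itself, with coefficient $1$. ∎

Let $k$ be the length of the row containing position $1$, and let $l$ be the length of the column containing position $1$. Let
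$$
\rho:V^{\otimes n}\longrightarrow (V/V_u)^{\otimes l}\otimes V^{\otimes(n-l)}
$$
be the natural projection. It kills $z_w$ when the first column of $w$ contains a letter at most $u$, and it sends the remaining $z_w$ bijectively to a basis. Define the map of modules
$$
\varphi=\rho\circ Y:\ V_v^{\otimes k}\otimes V^{\otimes(n-k)}\longrightarrow (V/V_u)^{\otimes l}\otimes V^{\otimes(n-l)},
$$
and let $M$ be its image.

**Lemma 5.3.** *The vectors $\varphi(z_y)$, for $y\in W$ with $u<y_1\le v$, form a basis of $M$. Hence $M$ has Hilbert series $P_D^{u,v}$.*

*Proof.* A row-sorted word $w$ has $z_w$ in the domain of $\varphi$ exactly when $w_1\le v$, and the images of these $z_w$ span $M$. Since $y\le w$ implies $y_1\le w_1$, Lemma 5.2(a) shows that $M$ is spanned by the $\varphi(z_y)$ with $y\in W$ and $y_1\le v$.

Suppose $y\in W$ and $y_1\le u$. Then all letters in the first row of $y$ are at most $u$. So every word in $\sigma z_y$ begins with a letter at most $u$, and every word in $Yz_y$ has such a letter in its first column. Thus $\varphi(z_y)=0$. This proves that the stated vectors span $M$.

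For independence, take a nontrivial linear combination of them, and let $y$ be the largest word with nonzero coefficient. The first column of $y$ is increasing and $y_1>u$, so $\rho(z_y)$ is a basis vector of the target. By Lemma 5.2(b), it occurs in $\varphi(z_y)$ and in no $\varphi(z_{y'})$ with $y'\in W$ and $y'<y$. So the combination is nonzero. ∎

### 5.2 Proof of Theorem 5.1

If $n=1$, then $M\cong I[u+1,v]$, and Lemma 4.2 applied to the identity map gives a window of length $0\le(a+u-v)/2$. Assume now that $n\ge2$. The four strings we need have the following centres.

| string | $V$ | $V_v$ | $V/V_u$ | $V_v/V_u$ |
|---|---|---|---|---|
| twice its centre | $a-1$ | $v$ | $a+u$ | $u+v+1$ |

**Case 1: $1\notin D$.** Then $k\ge2$ and $l=1$. Let
$$
A=V_v^{\otimes k}\otimes V^{\otimes(n-k)}
$$
be the domain of $\varphi$. It is preserved by $\sigma$. Each of the positions $1,\dots,k-1$ is a column by itself, so $\alpha$ does not move these positions. Hence $Y(A)\subseteq V_v^{\otimes(k-1)}\otimes V^{\otimes(n-k+1)}$, and $M$ is contained in
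$$
A'=(V_v/V_u)\otimes V_v^{\otimes(k-2)}\otimes V^{\otimes(n-k+1)} .
$$
In passing from $A$ to $A'$, two factors $V_v$ are replaced by $V_v/V_u$ and $V$. So the centres $\gamma$ and $\gamma'$ satisfy
$$
2(\gamma'-\gamma)=(u+v+1)+(a-1)-2v=a+u-v .
$$

**Case 2: $1\in D$.** Then $k=1$ and $l\ge2$. Let
$$
A'=(V/V_u)^{\otimes l}\otimes V^{\otimes(n-l)}
$$
be the target of $\varphi$. Each of the positions $1,\dots,l-1$ is a row by itself, so $\sigma$ does not move these positions. If a word $w$ has a letter at most $u$ in one of them, then every word in $Yz_w$ has such a letter in its first column, and $\rho(Yz_w)=0$. Hence $\varphi$ factors through the quotient
$$
A=(V_v/V_u)\otimes(V/V_u)^{\otimes(l-2)}\otimes V^{\otimes(n-l+1)}
$$
of its domain $V_v\otimes V^{\otimes(n-1)}$. In passing from $A$ to $A'$, the factors $V_v/V_u$ and $V$ are replaced by two factors $V/V_u$. So
$$
2(\gamma'-\gamma)=2(a+u)-(u+v+1)-(a-1)=a+u-v .
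$$

In both cases $M$ is the image of a map $A\to A'$ between tensor products of strings, with $\gamma'-\gamma=(a+u-v)/2\ge0$. Lemmas 4.2 and 5.3 complete the proof. ∎

### 5.3 Proof of Theorem 2.1

If $d=a$ there is nothing to prove. Otherwise $d\le a/2$, so
$$
\frac{a+u-v}{2}<\frac a2<a-d+1 .
$$
By Theorem 5.1, $P_D^{u,v}$ is unimodal outside a window of length $a-d+1$. By Lemma 3.1, $\frac{[d]_q}{[a]_q}P_D^{u,v}$ lies in $\mathbb Z[q]$. By Lemma 4.1, its coefficients are nonnegative. ∎

This also completes the proofs of Corollary 2.2 and Theorem A.

## 6. Johnson statistics and monotonicity

We use the decomposition of $\mathbb N^n$ into translates of the box. For $-1\le b<c$ it gives
$$
\Delta_c\setminus\Delta_b=\bigsqcup_{y\in\mathbb N^n}\Big(ay+B\big(b-a|y|,\ c-a|y|\big]\Big), \tag{3}
$$
where only finitely many terms are nonempty.

### 6.1 Proof of Theorem B

We pass from germs to a statistic by Armstrong's greedy construction. Following [Arm], call a set of $a$ lattice points *standard* if the values of $T$ on it are $j,j+1,\dots,j+a-1$ for some $j$.

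Suppose that a nonempty finite set $S\subset\mathbb N^n$ has $\mathrm{gf}(S)=[a]_q\,Q$ with $Q\in\mathbb N[q]$. Let $j$ be the least value of $T$ on $S$. Then $q^j$ occurs in $Q$, so $T$ takes each of the values $j,\dots,j+a-1$ on $S$. For each of these values, remove from $S$ the lexicographically first point with that value. The removed set is standard. The remainder has generating function $[a]_q(Q-q^j)$, and $Q-q^j\in\mathbb N[q]$. Repeating this step partitions $S$ into standard sets.

By Theorem A, this procedure applies to each slab $B(u,v]$ in which $u<v$ are consecutive among the integers coprime to $a$. We obtain a partition of $B$ into standard sets. Translating by $a\mathbb Z^n$ extends it to a partition of $\mathbb Z^n$ into standard sets, which we call *blocks*. Each block contains exactly one point $x$ of $R$. Define
$$
J(x)=\text{the least value of }T\text{ on the block containing }x .
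$$
Properties 1 and 2 are immediate. If a finite set $S$ is a union of blocks, then
$$
\mathrm{gf}(S)=[a]_q\sum_{x\in R\cap S}q^{J(x)}. \tag{4}
$$

Let $b\ge1$ be coprime to $a$. By (3), the set $\Delta_b=\Delta_b\setminus\Delta_{-1}$ is a union of translates, by elements of $a\mathbb Z^n$, of slabs whose endpoints are coprime to $a$. So it is a union of blocks, and (4) gives property 3.

Applying (4) to $B$, for which $\mathrm{gf}(B)=\prod_{i=1}^{n}[a]_{q^i}$, gives the first formula in (1). For the second, note that
$$
R\cap\Delta_b=\bigsqcup_{x\in R\cap B}\big(x+a\,\Delta_{\lfloor(b-|x|)/a\rfloor}\big),
$$
and use properties 1 and 3. ∎

### 6.2 Proof of Theorem C

Let $d=\gcd(a,b)=\gcd(a,c)$. The difference in the theorem equals
$$
\frac{[d]_q}{[a]_q}(G_c-G_b)=\frac{[d]_q}{[a]_q}\,\mathrm{gf}(\Delta_c\setminus\Delta_b).
$$
All the slabs in (3) have admissible endpoints, and translation by $ay$ multiplies a generating function by $q^{aT(y)}$. Corollary 2.2 gives the result. ∎

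### 6.3 The statistic on cores

We recall Johnson's bijection, in the language of $a$-sets used in [Fay, §3]. The $a$-cores correspond to the families of integers $(k_i)_{i\in\mathbb Z/a\mathbb Z}$ with $k_i\equiv i\pmod a$ and $\sum_i k_i=\binom a2$. For $b$ coprime to $a$, an $a$-core $\lambda$ is also a $b$-core exactly when $k_{i+b}-k_i\le b$ for all $i$. In that case the numbers
$$
\frac{k_{jb}+b-k_{(j+1)b}}{a}\qquad(j\in\mathbb Z/a\mathbb Z)
$$
form a cyclic sequence of nonnegative integers with sum $b$. Exactly one rotation $(x_0,x_1,\dots,x_n)$ of this sequence has $x(\lambda):=(x_1,\dots,x_n)\in R$. The map $\lambda\mapsto x(\lambda)$ is a bijection from the $(a,b)$-cores to $R\cap\Delta_b$.

Theorem B therefore says that
$$
\mathrm{Cat}(a,b)_q=\sum_{\lambda\ \text{an }(a,b)\text{-core}}q^{J(x(\lambda))},
$$
with the same function $J$ for every $b$.

## 7. An example and two remarks

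**Example.** Take $a=4$. The quotients $P_D^{u,v}/[4]_q$ are as follows.

| $D$ | $(u,v)=(-1,1)$ | $(u,v)=(1,3)$ |
|---|---|---|
| $\varnothing$ | $1$ | $q^2+q^3+q^4+q^6$ |
| $\{1\}$ | $q+q^2+q^3+q^4$ | $q^5$ |
| $\{2\}$ | $q+q^2$ | $q^3+q^4+q^5$ |
| $\{1,2\}$ | $q^3$ | $0$ |

By (2), the germs $g_c=\mathrm{gf}(B(c-2,c])/[4]_q$ are
$$
g_1=1,\qquad g_3=q^2+q^3+q^4+q^6,\qquad g_5=q^5+q^6+q^7+q^8+q^9+q^{10},
$$
$$
g_7=q^9+q^{11}+q^{12}+q^{13},\qquad g_9=q^{15}.
$$
Their sum is $[4]_{q^2}[4]_{q^3}$. For $b=5$, formula (1) reads
$$
\mathrm{Cat}(4,5)_q=[4]_{q^4}\,g_1+g_3+g_5=1+q^2+q^3+2q^4+q^5+2q^6+q^7+2q^8+q^9+q^{10}+q^{12}.
$$

**A nonnegative Ehrhart numerator.** Let $0<r<a$ be coprime to $a$. Combining (1) with the $q$-binomial theorem gives
$$
\sum_{m\ge0}\mathrm{Cat}(a,r+ma)_q\,z^m=\frac{\sum_{x\in R\cap B}q^{J(x)}z^{\lceil(|x|-r)/a\rceil}}{(1-z)(1-q^az)\cdots(1-q^{(a-1)a}z)} .
$$
The numerator lies in $\mathbb N[q,z]$. This is a $q$-analogue, for the simplex of cores, of the nonnegativity of the numerator of an Ehrhart series.

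**What is not proved here.** The statistic $J$ is given by a finite algorithm for each $a$, and we do not have a closed formula for it. Armstrong also conjectures that the blocks can be chosen to be saturated chains in his tilted partial order, a problem he compares with finding symmetric chain decompositions of Young's lattice. Our argument does not settle that stronger conjecture.
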